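# SPECTRA OF HAMILTONIANS WITH GENERALIZED MANY-SITE DYNAMICAL DISORDER OF ARBITRARY COVARIANCE

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Hamiltonians driven by $q$-Gaussian or $q$-Poisson noises built from the relations
$$a_x(t)a_y^\dagger(s)-q\,a_y^\dagger(s)a_x(t)=\Gamma_{xy}(t,s)\,\mathbf 1 .$$
Neu and Speicher found the averaged Green function for one site and an exponential covariance, and reduced it to a self-consistent equation at $q=0$. We allow any number of sites, any couplings and any covariance, and obtain the Green function as the limit of solutions of closed self-consistent equations. For every $|q|<1$ the equation of order $n$ has an error $O(|q|^n t)$, uniformly in the covariance and the number of sites. This geometric rate is sharp. At infinite order the equation is exact, and we use it to treat the lattice $\mathbf Z^d$ with static disorder on every site. For every $|q|<1$, every $d$ and sufficiently strong disorder, the density of states is analytic inside the band and the two-particle Green function has a diffusion pole. The classical model $q=1$ is localized in this regime.

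## 1 Introduction

A small quantum system in contact with a hot reservoir is commonly described by a Hamiltonian with fluctuating parameters. Averaging over the fluctuations is difficult once they have a finite correlation time. Neu and Speicher [1] carried out this average for a family of noises joining the dichotomic ($q=-1$), random matrix ($q=0$) and classical ($q=1$) processes. Their continued fraction requires a single noise, acting on a single site, with covariance $e^{-\lambda|t-s|}$. For $0<|q|<1$ it is infinite.

Here we treat
$$H(t)=H_0+\sum_x V_x\,\hat\omega_x(t),\qquad \hat\omega_x=\gamma\,(a_x+a_x^\dagger)+\xi\,a_x^\dagger a_x, \tag{1}$$
where
$$a_x(t)a_y^\dagger(s)-q\,a_y^\dagger(s)a_x(t)=\Gamma_{xy}(t,s)\,\mathbf 1,\qquad a_x(t)|0\rangle=0 . \tag{2}$$
The $V_x$ need not commute or be projectors, and $\Gamma$ is any positive definite kernel. There are two main results. The first is a closed equation of motion, (9)–(10), with the error bound (11). The second is the diffusion pole (16) for the fully disordered lattice.

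These results relate to earlier work as follows.

(1) The relations (2) go back to Frisch and Bourret [2], and their Fock representation to Bożejko and Speicher [3]. For $q=0$ and $\xi=0$, any covariance leads to the Kraichnan equation [2, 4]. Its static matrix version is the Dyson equation of operator-valued free probability [5]. We know of no such closure for $0<|q|<1$.

(2) For classical noise, multi-site problems are treated by the hierarchical equations of Tanimura and Kubo [6], whose truncations were recently analysed by Vadimov [7]. The chord transfer matrices of the double-scaled SYK model [8] are static hierarchies of the same type. Writing down a hierarchy is thus standard. What is new here is the closure and its uniform error bound.

(3) Norm bounds for static $q$-Gaussian models with matrix coefficients are given in [9], and Hölder continuity of spectral distributions of polynomials in $q$-Gaussians in [10]. These do not determine the Green function or the transport.

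(4) Diffusion with static disorder on every site is known at $q=0$, from Wegner's $n$-orbital model [11] and its extension to free site energies [12]. For classical noise it is known when the noise is Markovian with a positive relaxation rate [13]. Classical static disorder, if strong, gives localization [14]. To our knowledge no diffusion result was available for the static model (1) with $0<|q|<1$.

(5) We rely on the tensor inequality (6). Its upper half is due to Bożejko [15]. A tensor product estimate of the kind needed for the lower half was recently obtained by Kumar, Lu and Wang [16]. We claim no novelty for (6) and prove it only to be self-contained. Splitting off the geometrically small tail of an annihilation operator is familiar from the $C^*$-algebraic study of (2); see [17].

Section 2 sets up the processes and the basic estimates. Section 3 derives the closed equation. Section 4 discusses special cases and the rate of convergence, and then treats the lattice. Section 5 is a summary. Two technical proofs are in the appendix.

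## 2 Stochastic processes and tensor estimates

*a) Fock representation*

Let $\mathcal S$ be the Hilbert space of the system. The operator $H_0$ is self-adjoint, and the $V_x$ are bounded and self-adjoint. Write $\Gamma_{xy}(t,s)=\langle f_x(t),f_y(s)\rangle$ with vectors in a Hilbert space $\mathfrak h$. Define $B(t):\mathcal S\to\mathcal S\otimes\mathfrak h$ and $C(t)$ on $\mathcal S\otimes\mathfrak h$ by
$$B\psi=\gamma\sum_xV_x\psi\otimes f_x,\qquad C=\xi\sum_xV_x\otimes|f_x\rangle\langle f_x| . \tag{3}$$
We assume that $B,B^*,C$ are piecewise strongly continuous, with $\|B\|\le\bar\gamma$ and $\|C\|\le\bar\xi$. For site projectors $V_x=|x\rangle\langle x|$ and $\Gamma_{xx}(t,t)=1$ one may take $\bar\gamma=|\gamma|$ and $\bar\xi=|\xi|$, however many sites there are.

Put $p=|q|$ and $[k]=1+q+\dots+q^{k-1}$. On $\mathfrak h^{\otimes k}$ let $\sigma_j$ move the $j$-th factor to the front, and set
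$$R_k=\sum_{j=1}^kq^{j-1}\sigma_j,\qquad P_k=\sum_{\pi\in S_k}q^{\mathrm{inv}(\pi)}\pi=(1\otimes P_{k-1})R_k . \tag{4}$$
Unless stated otherwise $p<1$. Then $P_k$ is positive and boundedly invertible [3]. We write $\mathfrak h_q^k$ for $\mathfrak h^{\otimes k}$ with scalar product $\langle\cdot,P_k\,\cdot\rangle$, and call $\mathcal H_k=\mathcal S\otimes\mathfrak h_q^k$ the $k$-th level. Norms and adjoints refer to this scalar product.

On $\bigoplus_k\mathcal H_k$ we have $H=H_0+A^\dagger+A+N$, where on level $k$
$$A^\dagger=B\otimes1,\qquad A_k=(B^*\otimes1)R_k,\qquad N_k=(C\otimes1)R_k,\qquad A_0=N_0=0 . \tag{5}$$
New quanta enter on the left. The notation $X\otimes1$ means that $X$ ignores the oldest quanta, on the right.

*b) Estimates*

There are constants $c_\pm$, depending only on $p$ and given in Appendix A, such that for all $m,n$
$$c_-^{-1}\,P_m\otimes P_n\le P_{m+n}\le c_+\,P_m\otimes P_n . \tag{6}$$
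So cutting $\mathfrak h_q^{m+n}$ into $\mathfrak h_q^m\otimes\mathfrak h_q^n$ has norm at most $\sqrt{c_-}$, and joining has norm at most $\sqrt{c_+}$. For any operator $X$ between two levels this gives
$$\|X\otimes1^{\otimes m}\|\le L\|X\|,\qquad L=\sqrt{c_+c_-}. \tag{7}$$

By (4), the map $R_k:\mathfrak h_q^k\to\mathfrak h\otimes\mathfrak h_q^{k-1}$ is the adjoint of a joining map. Hence $A+A^\dagger+N$ is bounded and self-adjoint.

For $k>n$ we have
$$R_k-R_n\otimes1=q^n\sigma_{n+1}(1^{\otimes n}\otimes R_{k-n}).$$
The right side cuts after $n$ factors, applies $R_{k-n}$, moves one detached factor to the front, and joins the remaining two blocks. As a map into $\mathfrak h\otimes\mathfrak h_q^{k-1}$ it therefore has norm at most $c_+\sqrt{c_-}\,p^n$. Consequently
$$\|A_k-A_n\otimes1\|\le\bar\gamma\,c_+\sqrt{c_-}\,p^n,\qquad \|N_k-N_n\otimes1\|\le\bar\xi\,c_+^{3/2}\sqrt{c_-}\,p^n . \tag{8}$$
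We put $\epsilon_n=(\bar\gamma+\bar\xi\sqrt{c_+})\,c_+\sqrt{c_-}\,p^n$.

## 3 Dynamics

*a) The closed equation*

Let $\mathcal U(t,s)$ be the unitary propagator of (1). We want the averaged Green function $G(t,s)=\langle0|\mathcal U(t,s)|0\rangle$, an operator on $\mathcal S$.

Compress $H(t)$ to the levels $\ge k$, and let $G_k$ be the $(k,k)$ block of the resulting propagator. Then $G_0=G$. Eliminating the levels $>k$ by variation of constants gives
$$\begin{aligned}\partial_tG_k(t,s)&=-i\big(H_0+N_k(t)\big)G_k(t,s)-\int_s^tK_k(t,r)\,G_k(r,s)\,dr,\\ K_k(t,s)&=A_{k+1}(t)\,G_{k+1}(t,s)\,A^\dagger(s),\qquad G_k(s,s)=1 .\end{aligned} \tag{9}$$
For unbounded $H_0$ these equations are read in the interaction picture.

Fix $n\ge1$. Define $H^{[n]}$ by replacing $A_k,N_k$ with $A_n\otimes1,N_n\otimes1$ on all levels $k>n$. No level is discarded, but only the $n$ youngest quanta can be absorbed. The derivation of (9) applies to $H^{[n]}$ as well, with unchanged coefficients up to level $n$.

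Now $\bigoplus_{k\ge n+1}\mathcal H_k=(\bigoplus_{k\ge n}\mathcal H_k)\otimes\mathfrak h$, with equivalent norms by (6). Under this identification, the compression of $H^{[n]}$ to the levels $\ge n+1$ is its compression to the levels $\ge n$, tensored with $1$. Hence $G_{n+1}=G_n\otimes1$, and
$$K_n(t,s)=K_{n-1}(t,s)\otimes1 . \tag{10}$$

With (10), equation (9) for $k=n$ is a closed quadratic Volterra equation for $G_n$. We have just constructed a solution. If two bounded solutions on a finite time interval differ by at most $\Delta(\tau)$ for $t-s\le\tau$, with $\Delta$ minimal, then $\Delta(\tau)\le c\int_0^\tau\Delta$. So the solution is unique. The equations for $k<n$ are linear and determine $G^{[n]}:=G_0$.

By (8), $\|H^{[n]}(t)-H(t)\|\le\epsilon_n$. Expanding in this difference about the unitary $\mathcal U$ gives the first main result.

**Result I.** *For every $|q|<1$ and $n\ge1$, equations (9) for $0\le k\le n$, closed by (10), have a unique locally bounded solution, and*
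$$\|G(t,s)-G^{[n]}(t,s)\|\le e^{\epsilon_n(t-s)}-1 . \tag{11}$$
*The constant $\epsilon_n=O(|q|^n)$ depends only on $n,q,\bar\gamma,\bar\xi$.*

The proof also allows $H_0$ and $V_x$ to be piecewise constant in time. For a unitary $O$ on $\mathcal S$, the product $O^*\mathcal U^*O\,\mathcal U$ is the propagator of $H$ followed by that of $-O^*HO$ with the noise run backwards. This is again of the form (1). So Result I also determines the averaged density matrix, with $t-s$ doubled in (11).

At $q=\pm1$ we still have $G^{[n]}\to G$ at each fixed time, with $G$ defined by its Dyson series. In the ordinary tensor norm $\|R_k\|\le k$. A Dyson term with $m$ creations and $r$ factors $N$ stays in the levels $\le m$, and there are at most $4^m\binom{2m+r}{r}$ orderings. Summed over $r$, such terms are bounded by
$$\frac{(4m\bar\gamma^2\tau^2)^m\,e^{m\bar\xi\tau}}{(2m)!},\qquad \tau=t-s .$$
This bound is summable in $m$ and holds for both $G$ and $G^{[n]}$. Their terms with $m\le n$ coincide.

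*b) Matrix continued fraction*

Suppose that
$$\Gamma_{xy}(t,s)=\langle\varphi_x,e^{-(t-s)\Lambda}\varphi_y\rangle\qquad(t\ge s),$$
where $\varphi_x\in\mathbf C^M$ and $\Lambda+\Lambda^*\ge2\lambda\ge0$. This includes static disorder, several relaxation rates and damped oscillations.

In the Dyson series, a quantum created at time $s$ and absorbed at time $t$ contributes $\Gamma_{xy}(t,s)$. We may therefore use the constant vectors $\varphi_x$ in (3) and let every quantum evolve by $e^{-t\Lambda}$. Let $\Lambda^{(k)}$ be the sum of $\Lambda$ over the $k$ factors. Laplace transformation turns (9) into
$$G_k(z)=\big[z+iH_0+\Lambda^{(k)}+iN_k+K_k(z)\big]^{-1},\qquad K_k(z)=A_{k+1}G_{k+1}(z)A^\dagger . \tag{12}$$
The closure becomes $K_n(t)=K_{n-1}(t)\otimes e^{-t\Lambda}$. If $\Lambda=\sum_\nu\lambda_\nu\Pi_\nu$ is diagonalizable, it reads
$$K_n(z)=\sum_\nu K_{n-1}(z+\lambda_\nu)\otimes\Pi_\nu . \tag{13}$$

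Since $e^{-t\Lambda^{(k)}}$ commutes with $P_k$, its norm is at most $e^{-k\lambda t}$. So the propagator on the levels $\ge1$ has norm at most $e^{-\lambda t}$. The argument for (11) now bounds the error of the self-energy:
$$\|K_0(z)-K_0^{[n]}(z)\|\le\frac{\bar\gamma^2\epsilon_n}{\delta\,(\delta-\epsilon_n)},\qquad \delta=\mathrm{Re}\,z+\lambda>\epsilon_n . \tag{14}$$
For $\lambda>\epsilon_n$ this holds uniformly on the whole frequency axis $\mathrm{Re}\,z=0$.

## 4 Discussion

*1. Known cases*

*a) One site.* Let $M=1$, $\Lambda=\lambda$, and let $V$ be a rank-one projector. Define $u$ by $V(z+iH_0)^{-1}V=u(z)V$. Then $R_j=[j]$ and $K_j=k_jV$, and (12) reduces to
$$k_{j-1}(z)=\frac{\gamma^2[j]}{u(z+j\lambda)^{-1}+i\xi[j]+k_j(z)} .$$
This is the main formula of [1].

*b) Random matrix noise.* For $q=0$ we have $\epsilon_1=0$, so the first closure is exact. For one site it reads $k_1(z)=k_0(z+\lambda)$, the self-consistent equation of [1]. For $\xi=0$ and any covariance it gives the Kraichnan kernel $K_0=\gamma^2\sum_{x,y}\Gamma_{xy}V_xGV_y$.

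*2. Rate of convergence*

*a) Size of the equations.* By (11) and (14), accuracy $\varepsilon$ up to time $t$, or at spectral resolution $\eta=1/t$, needs only $n=O(\log(t/\varepsilon))$. The matrices in (12) have dimension $M^n\dim\mathcal S$. For fixed $q$ and $M$ this is polynomial in $t/\varepsilon$.

The usual cutoff $K_n=0$ needs $n\ge c/\eta$ in general, which makes this dimension exponential in $1/\eta$. To see this, take one static $q$-Gaussian mode and $H_0=0$. The cutoff gives $n+1$ sharp lines, and one of them has broadened height at least $1/(\pi\eta(n+1))$. The true density is bounded [2].

*b) Sharpness.* In the same example let $0<q<1$, $\gamma=1$ and $b=(1-q)^{-1/2}$. The closure replaces $[k]$ by $[\min(k,n)]$. Both spectral measures live on $[-2b,2b]$. Their moments agree below order $2n+2$, and at that order they differ by $q^n[1][2]\cdots[n]$. The integrals of the Chebyshev polynomial $T_{2n+2}(E/2b)$ therefore differ by
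$$\tfrac12(1-q)\,q^n\prod_{i=1}^n(1-q^i)\ge c\,q^n .$$
By Markov's inequality, this polynomial extends from $[-2b,2b]$ to a $C^2$ function $\phi$ with fixed compact support and $\|\phi''\|_\infty\le\mathrm{poly}(n)$. Then $\int|t\hat\phi(t)|\,dt\le\mathrm{poly}(n)$, and Fourier inversion gives
$$\sup_{t>0}\ t^{-1}|G(t,0)-G^{[n]}(t,0)|\ge q^n/\mathrm{poly}(n).$$
So $|q|^n$ in (11) cannot be replaced by $r^n$ with $r<|q|$.

*3. Static disorder on every site*

Let $\mathcal S=\mathfrak h=\ell^2(\mathbf Z^d)$, $V_x=|x\rangle\langle x|$, $f_x=e_x$, $\gamma>0$ and
$$H_0=J\sum_{|x-y|=1}|x\rangle\langle y| .$$
For $q=1$ and $\xi=0$ this is the Gaussian Anderson model, which is localized for small $J/\gamma$ [14].

Let $|o\rangle$ be the state with the particle at the origin and the noise in its vacuum, and let $X$ be the position operator. For $z=\eta-iE$ with $\eta>0$, define
$$\psi=(z+iH)^{-1}|o\rangle,\qquad g(z)=\langle o|\psi\rangle,\qquad \chi(\kappa)=\langle\psi,e^{i\kappa\cdot X}\psi\rangle . \tag{15}$$
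The density of states is $\rho(E)=\pi^{-1}\mathrm{Re}\,g(0^+-iE)$, and $\rho_0$ denotes its value at $J=0$. Put $b=\gamma/\sqrt{1-q}$ and $\xi'=\xi/(1-q)$.

**Result II.** *Let $|q|<1$ and $d\ge1$, and let $I$ be a compact interval in the open band $|E-\xi'|<2b$. There is $J_0>0$ such that the following holds for $0<|J|<J_0$. The spectral measure of $|o\rangle$ has a positive real-analytic density $\rho$ on $I$. Uniformly on $I$, as $\eta\downarrow0$ and $\kappa\to0$,*
$$\chi(\kappa)=\frac{2\pi\rho(E)}{2\eta+D(E)|\kappa|^2+O(\eta^2+|\kappa|^4)},\qquad D(E)=2\pi\rho_0(E)J^2+O(J^4)>0 . \tag{16}$$
*The mean square displacement from $|o\rangle$ satisfies*
$$\liminf_{\eta\downarrow0}\ 4\eta^2\int_0^\infty e^{-2\eta t}\langle X^2(t)\rangle\,dt\ \ge\ 2d\int_I\rho(E)D(E)\,dE>0 . \tag{17}$$

The proof takes five steps.

*a) The exact self-consistent equation.* Fix $\theta\in(p,1)$. Consider sequences $O=(O_k)_{k\ge0}$ of operators on $\mathcal H_k$ that commute with simultaneous translations of the particle and all quanta. Let $\mathfrak B$ consist of those with finite norm
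$$\|O\|_{\mathfrak B}=\|O\|_\infty+|O|_\theta,\qquad \|O\|_\infty=\sup_k\|O_k\|,\qquad |O|_\theta=\sup_k\theta^{-k}\|O_{k+1}-O_k\otimes1\| . \tag{18}$$
By (7), levelwise multiplication is continuous, so $\mathfrak B$ is a Banach algebra. Also by (7), $O$ is invertible in $\mathfrak B$ whenever the $O_k^{-1}$ are uniformly bounded.

By (8), $A^\dagger A$ and $N$ belong to $\mathfrak B$, and $(\Phi O)_k=A_{k+1}O_{k+1}A^\dagger$ defines a bounded map on $\mathfrak B$. The whole hierarchy (12) is thus one equation in $\mathfrak B$. We need it with both signs:
$$G^\pm=\big(Z\pm iN+\Phi G^\pm\big)^{-1}. \tag{19}$$
The parameter $Z$ is a bounded translation-invariant operator on $\mathcal S$.

*b) The solution without hopping.* Put $\beta=A/b$ and $Y=1-\beta^\dagger\beta$. From (2),
$$\beta\beta^\dagger=1-qY,\qquad Y\beta^\dagger=q\,\beta^\dagger Y,\qquad \beta Y=q\,Y\beta,\qquad N=\xi'(1-Y). \tag{20}$$
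The operators $\beta^\dagger\beta$ on level $k+1$ and $\beta\beta^\dagger$ on level $k$ have the same nonzero spectrum. By induction, every $Y_k$ has its spectrum in $\mathsf S=\{0,1,q,q^2,\dots\}$. The $Y_k$ are self-adjoint, so the spectrum of $Y$ in $\mathfrak B$ also lies in $\mathsf S$. Hence $f(Y)\in\mathfrak B$ for $f$ holomorphic near $\mathsf S$.

Fix $E_0=\xi'+2b\cos\vartheta$ with $0<\vartheta<\pi$. By (20), $G^+=f(Y)$ solves (19) at $Z=-iE_0$ if
$$f(w)^{-1}=-2ib\cos\vartheta-i\xi'w+b^2(1-qw)f(qw),\qquad w\in\mathsf S . \tag{21}$$
Comparing Taylor coefficients shows that near $w=0$ a solution is
$$f(w)=\frac{ie^{-i\vartheta}}{b}\,\frac{v(qw)}{v(w)},\qquad v(w)=\sum_{m\ge0}w^m\prod_{j=1}^m\frac{q^{j-1}\,(\xi'/b+q^je^{-i\vartheta})}{(1-q^j)(e^{i\vartheta}-q^je^{-i\vartheta})} . \tag{22}$$
The function $v$ is entire, $v(0)=1$, and $\mathrm{Re}f(0)=b^{-1}\sin\vartheta>0$.

Only finitely many points of $\mathsf S$ lie outside a small disc around $0$. There we define $f$ recursively by (21), which preserves $\mathrm{Re}f>0$, and extend it as a locally constant function. Thus $\mathrm{Re}f\ge c>0$ on $\mathsf S$. Likewise $G^-=\bar f(Y)$ solves (19) at $Z=iE_0$, where $\bar f(w)=\overline{f(\bar w)}$.

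*c) Stability.* Appendix B shows that $b^{-2}\Phi$ has the simple eigenvalue $1$, and that the rest of its spectrum lies in a disc of radius less than $1$.

For $f_1,f_2\in\{f,\bar f\}$ put $h_j(w)=\prod_{i\ge1}f_j(q^iw)/f_j(0)$. These functions are holomorphic and nonzero near $\mathsf S$. Evaluating all functions at $Y$ and using (20), we find
$$\Phi(f_1Of_2)=f_1(0)f_2(0)\;h_1\,\Phi\big(h_1^{-1}Oh_2^{-1}\big)\,h_2 . \tag{23}$$
So the map $O\mapsto\Phi(f_1Of_2)$ is similar to $f_1(0)f_2(0)\Phi$. Its leading eigenvalue is $-e^{-2i\vartheta}$ for $(f,f)$, $-e^{2i\vartheta}$ for $(\bar f,\bar f)$, and $1$ for $(\bar f,f)$.

Write (19) as $K=\Phi\big((Z\pm iN+K)^{-1}\big)$. Its linearization is $O\mapsto O+\Phi(G^\pm OG^\pm)$. This map is invertible because $e^{2i\vartheta}\ne1$. The implicit function theorem gives solutions $G^\pm(Z)\in\mathfrak B$, holomorphic for $Z$ near $\mp iE_0$. By continuity, $\mathrm{Re}\,G_k^\pm\ge c/2$ for all $k$.

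*d) Identification with the resolvent.* Let $Z=z+iH_0$ with $\eta>0$. Let $(G_k)$ be any levelwise solution of the upper equation (19) with $\mathrm{Re}\,G_k\ge0$. Define
$$\phi_0=|o\rangle,\qquad \psi_k=G_k\phi_k,\qquad \phi_{k+1}=-iA^\dagger\psi_k . \tag{24}$$
By (19), the sequence $(\psi_k)$ solves $(z+iH)\psi=|o\rangle$ on each level. Also
$$\mathrm{Re}\,G_k=G_k^*\big(\eta+A\,(\mathrm{Re}\,G_{k+1})A^\dagger\big)G_k,$$
and therefore
$$\mathrm{Re}\langle\phi_k,G_k\phi_k\rangle=\eta\|\psi_k\|^2+\mathrm{Re}\langle\phi_{k+1},G_{k+1}\phi_{k+1}\rangle .$$
Summing over $k$ shows that $\sum_k\|\psi_k\|^2<\infty$. Hence (24) is the vector $\psi$ of (15).

In particular $g(z)=\langle o|G_0^+(z+iH_0)|o\rangle$. This function continues analytically through $\eta=0$ with positive real part, which proves the assertion on $\rho$ near $E_0$.

*e) The diffusion pole.* The noise commutes with $X$. So $e^{i\kappa\cdot X}\psi$ is the resolvent vector for the hopping $H_0(\kappa)=e^{i\kappa\cdot X}H_0e^{-i\kappa\cdot X}$. Take
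$$G^+=G^+\big(z+iH_0(\kappa)\big),\qquad G^-=G^-(\bar z-iH_0).$$
By d), $G^+$ generates $e^{i\kappa\cdot X}\psi$ through (24), and the levelwise adjoint of $G^-$ generates $\psi$. Taking scalar products level by level gives
$$\chi(\kappa)=\sum_{m\ge0}\ell(\mathcal T^m1),\qquad \mathcal TO=\Phi(G^-OG^+),\qquad \ell(O)=\langle o|G_0^-O_0G_0^+|o\rangle . \tag{25}$$

The operator $\mathcal T$ is analytic in $(\eta,E,J,\kappa)$ near $(0,E_0,0,0)$. At that point, by c), it has the simple eigenvalue $1$ and a spectral gap. Analytic perturbation theory [18] gives
$$\ell(\mathcal T^m1)=\zeta\mu^m+O(r^m),\qquad r<1,$$
where $\zeta$, $\mu$ and the sum $\mathcal R$ of the remainders are analytic. At the base point $\mu=1$ and
$$\zeta=|f(1)|^2\prod_{j\ge1}b^2(1-q^j)|f(q^j)|^2>0,$$
since the factors are positive and equal to $1+O(p^j)$.

For $\eta>0$ the series (25) converges, which forces $|\mu|<1$. Hence
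$$F:=\frac1\chi=\frac{1-\mu}{\zeta+(1-\mu)\mathcal R},$$
and $F$ extends analytically through $\eta=0$.

The resolvent identity gives $F(0)=\eta/\mathrm{Re}\,g(z)$. Cubic symmetry gives $F(\kappa)=F(0)+\alpha|\kappa|^2+O(|\kappa|^4)$, with $\alpha$ real and analytic in $(\eta,E,J)$. This is the first formula in (16), with $D=2\pi\rho\,\alpha|_{\eta=0}$.

To compute $\alpha$, expand in $J$ at fixed $\eta>0$. The component of $\psi$ at a neighbour $y$ of the origin is
$$-iJ(z+i\hat\omega_y)^{-1}(z+i\hat\omega_0)^{-1}|0\rangle+O(J^2).$$
The vector $(z+i\hat\omega_0)^{-1}|0\rangle$ is annihilated by $a_y$, so it acts as a vacuum for $\hat\omega_y$. The squared norm of the component is therefore $J^2\chi_0^2+O(J^3)$, where $\chi_0$ is the value of $\chi$ at $J=0$. More distant sites contribute $O(J^4)$. It follows that
$$F(\kappa)-F(0)=J^2\sum_{|y|=1}(1-\cos\kappa\cdot y)+O(J^3).$$

Thus the Taylor coefficients of $\alpha$ in $J$ begin with $0,0,1$ for all small $\eta>0$. By analyticity the same holds at $\eta=0$. Conjugation by $(-1)^{x_1+\dots+x_d}$ shows that $\alpha$ and $\rho$ are even in $J$. This gives the expansion of $D$. Covering $I$ by finitely many neighbourhoods yields $J_0$.

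Finally, Plancherel's theorem gives
$$\int_0^\infty e^{-2\eta t}\langle X^2(t)\rangle\,dt=\frac1{2\pi}\int(-\Delta_\kappa\chi)\big|_{\kappa=0}\,dE .$$
The integrand is nonnegative. On $I$ it equals $2d\alpha/F(0)^2$, and $\eta^2$ times this converges uniformly to $\pi d\rho D$. This proves (17).

## 5 Summary

The solution of Neu and Speicher has been extended to any number of sites, any couplings and any covariance. Their summation at $q=0$ is the first of a sequence of closed equations, (9)–(10). For every $|q|<1$ these converge at the sharp rate $|q|^n$, including in the static limit.

The equation of infinite order can be controlled on the real energy axis. On a strongly disordered lattice it gives diffusion for every $|q|<1$, with the golden-rule value of $D$ at leading order. An arbitrarily small deformation of the classical commutation relations thus destroys Anderson localization at sufficiently strong disorder.

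Our constants are not uniform as $|q|\to1$. Result II concerns static noise, small $J$ and energies away from the band edges, and it describes transport after a Laplace average over time. Diffusion for all $J$ remains open.

## Appendix

*A. Proof of (6)*

For a composition $\mathbf k=(k_1,\dots,k_l)$ of $k$, put $P_{\mathbf k}=P_{k_1}\otimes\dots\otimes P_{k_l}$. The coset decomposition of $S_k$ gives $P_k=M_{\mathbf k}P_{\mathbf k}$, where $M_{\mathbf k}$ sums $q^{\mathrm{inv}(\pi)}\pi$ over the permutations increasing on each block. In this part all norms are the ordinary tensor norms.

For two blocks, $\|M_{\mathbf k}\|$ is bounded by a Gaussian binomial coefficient in $p$, and hence by
$$c_+=\prod_{i\ge1}(1-p^i)^{-1}.$$
So $P_k^2\le c_+^2P_{\mathbf k}^2$. Operator monotonicity of the square root gives the upper bound in (6).

For the lower bound put $Q_k=P_k^{-1}$, and let $w_k$ reverse the order of the factors. It is the only permutation without an ascent. Inclusion–exclusion therefore gives Solomon's identity, used in this context in [19]:
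$$\sum_{\mathbf k}(-1)^{k-l}M_{\mathbf k}=q^{\binom k2}w_k .$$
Multiplying by $(-1)^{k-1}Q_k$, we obtain
$$\sum_{\mathbf k}(-1)^{l-1}Q_{k_1}\otimes\dots\otimes Q_{k_l}=(-1)^{k-1}q^{\binom k2}Q_kw_k=:F_k .$$
Since $w_k$ is a self-adjoint unitary commuting with $Q_k$, we have $F_k\le p^{\binom k2}Q_k$.

As formal series under $\otimes$, the identity says $\sum_{k\ge0}Q_k=(1-\sum_{k\ge1}F_k)^{-1}$. Thus $Q_k=\sum_{\mathbf k}F_{k_1}\otimes\dots\otimes F_{k_l}$. Sorting the compositions by the block that straddles a given cut yields
$$Q_{m+n}=Q_m\otimes Q_n+\sum_{i=1}^m\sum_{j=1}^nQ_{m-i}\otimes F_{i+j}\otimes Q_{n-j} . \tag{A1}$$

Let $\nu_k$ be the least constant with $Q_k\le\nu_kQ_i\otimes Q_j$ for all $i+j=k$, $i,j\ge1$. The term $(i,j)=(m,n)$ in (A1) is at most $p\,Q_{m+n}$. The upper bound already proved gives $Q_{m-i}\otimes Q_i\le c_+Q_m$, and similarly on the right. So every other term is at most $c_+^2\,p^{\binom{i+j}2}\nu_{i+j}\,Q_m\otimes Q_n$.

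With $y_k=(k-1)c_+^2p^{\binom k2}$, it follows that
$$(1-p)\,\nu_k\le s_{k-1}:=1+\sum_{j=2}^{k-1}y_j\nu_j .$$
Then $s_k\le s_{k-1}\big(1+y_k/(1-p)\big)$, and so
$$\nu_k\le c_-:=\frac1{1-p}\prod_{j\ge2}\Big(1+\frac{y_j}{1-p}\Big)<\infty .$$
Taking inverses gives the lower bound in (6).

*B. The spectral gap of $\Psi=b^{-2}\Phi$*

We show that $\Psi^m$ converges in operator norm on $\mathfrak B$ to a rank-one projection. This is equivalent to the spectral statement used in 4.3 c). The combination of a two-norm inequality with convergence in the weaker norm is the classical method for transfer operators [20]. Below, $c$ denotes constants independent of $k,m,n$ and $O$.

We have $(\Psi^mO)_k=\beta^mO_{k+m}\beta^{\dagger m}$. By (20),
$$\beta^m\beta^{\dagger m}=\Omega_m(Y),\qquad \Omega_m(w)=\prod_{i=1}^m(1-q^iw).$$
Hence $\beta^m$ is bounded and $\beta^{\dagger m}$ is bounded below, uniformly in $m$. In particular $\|\Psi^mO\|_\infty\le c\|O\|_\infty$. The limit $\Omega=\Omega_\infty(Y)$ is a nonzero element of $\mathfrak B$, and $\Psi\Omega=\Omega$.

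*Two-norm inequality.* Since $\beta^\dagger\otimes1=\beta^\dagger$, the difference $(\Psi^mO)_{k+1}-(\Psi^mO)_k\otimes1$ equals
$$\Big[\beta^m(O_{k+m+1}-O_{k+m}\otimes1)+(\beta^m-\beta^m\otimes1)(O_{k+m}\otimes1)\Big]\beta^{\dagger m}.$$
Telescoping and using (7) and (8) gives $\|\beta^m-\beta^m\otimes1\|\le c\sum_{i>k}p^i$ on this level. Therefore
$$|\Psi^mO|_\theta\le c\,\theta^m|O|_\theta+c\,\|O\|_\infty . \tag{A2}$$

*Convergence in the weaker norm.* Let $\mathsf P_i$ keep the basis words $|x\rangle\otimes e_{x_1}\otimes e_{x_2}\otimes\cdots$ with $x_1=\dots=x_i=x$, and annihilate the others. On level $i$ it is an orthogonal projection. By (7), $\|\mathsf P_i\|\le L$ on every higher level.

Suppose $\mathsf P_1w=0$. Because $a_xa_y^\dagger=q\,a_y^\dagger a_x$ for $x\ne y$, the operator $\beta^j$ passes the first quantum of $w$ at the cost of a factor $q^j$. Cutting after that quantum and joining again gives $\|\beta^jw\|\le c\,p^j\|w\|$.

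For any vector $u$ of level at least $m>i$, we can write $(\mathsf P_i-\mathsf P_{i+1})u=\beta^{\dagger i}w$, with $\mathsf P_1w=0$ and $\|w\|\le c\|u\|$. By (20),
$$\beta^m\beta^{\dagger i}w=\Omega_i(q^{m-i}Y)\,\beta^{m-i}w,$$
which has norm at most $c\,p^{m-i}\|u\|$. Summing over $0\le i\le n$ gives
$$\|\beta^m(1-\mathsf P_{n+1})\|\le c\,p^{m-n},\qquad m>n . \tag{A3}$$

Let $\pi_n(O)$ be the expectation of $O_n$ in the normalized vector $|x\rangle\otimes e_x^{\otimes n}$. By translation invariance it does not depend on $x$. We have $|\pi_{n+1}(O)-\pi_n(O)|\le\theta^n|O|_\theta$, so $\pi_n$ converges to a bounded functional $\pi$.

The operator $O_n\otimes1$ leaves the $(n+1)$-th quantum unchanged. Checking on basis words therefore gives
$$\mathsf P_{n+1}(O_n\otimes1)\beta^{\dagger m}=\pi_n(O)\,\beta^{\dagger m},\qquad m>n .$$
Moreover $\|O_{k+m}-O_n\otimes1\|\le c\,\theta^n|O|_\theta$ by (7). Combining these two facts with (A3), for $m=2n$, we obtain
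$$\|\Psi^{2n}O-\pi(O)\Omega\|_\infty\le c\,\theta^n\|O\|_{\mathfrak B}. \tag{A4}$$

Now apply $\Psi^j$ with $j\ge n$ to $\Psi^{2n}O-\pi(O)\Omega$. By (A2) and (A4),
$$\|\Psi^{2n+j}O-\pi(O)\Omega\|_{\mathfrak B}\le c\,\theta^n\|O\|_{\mathfrak B}.$$
Thus $\Psi^m$ converges in norm to $O\mapsto\pi(O)\Omega$. This is a rank-one projection because $\Psi\Omega=\Omega\neq0$.
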